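\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\begin{center}
{\LARGE A short proof that unital b-categories\\[.2em] are braided monoidal categories}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Davydov and Runkel showed that the associator and braiding of a braided monoidal category can be traded for a single isomorphism $X\ot(Y\ot Z)\to Y\ot(X\ot Z)$. We give a short proof of their theorem, including its statements on symmetric structures and on functors. One change of variables translates each of their axioms into a condition on the associator. In particular, their nine-sided unit axiom becomes a pentagon. No coherence or strictification theorem is used.
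\end{abstract}

\tableofcontents

\section{Introduction}

For an algebra with a right unit, the identity $x(yz)=y(xz)$ is equivalent to commutativity together with associativity. Indeed, setting $z=1$ gives $xy=yx$, after which
\begin{equation}\label{alg}
x(yz)=x(zy)=z(xy)=(xy)z\ .
\end{equation}
Davydov and Runkel \cite{dr} lifted this fact to categories. They replace the identity by a natural isomorphism $\beta$ obeying the braid relation, impose two axioms on a right unit, and call the result a unital b-category. Their main theorem \cite[Thm.\,2.4]{dr} identifies this notion with that of a braided monoidal category \cite{js}.

The only earlier proof we know of is the original one. It treats the two directions separately and consists of sixteen commutative diagrams. The three largest establish the braid relation, the pentagon and the first unit axiom, and have 30, 23 and 19 vertices. We keep the constructions of \cite{dr}, but replace their verification by two short lemmas, each of which serves both directions.

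\medskip\noindent
{\bf\em A change of variables:}
The chain \eqref{alg} defines an associator $\alpha$ in terms of $\beta$ and a commutativity isomorphism $c$. The definition says that $c$ turns ``moving an object to the left past a factor'' into ``taking it out of a bracket on the right''. The same therefore holds for two factors. This converts the first unit axiom into a pentagon, and the braid relation into a compatibility between $\beta$ and $\alpha$ (Lemma \ref{dict}).

\medskip\noindent
{\bf\em Inserting the unit:}
When one argument is the unit object, the two converted axioms supply what is still missing (Lemma \ref{unit}). The hexagon axioms then need no separate check, because they are the equations used to define the associator.

\medskip

The formulas passing between $\beta$ and $(\alpha,c)$, including the two expressions for the associator used below, are those of \cite{dr}. The computation in Lemma \ref{unit} adapts Kelly's derivation of the redundant unit axioms of a monoidal category \cite{ke}. Closest in spirit to Lemma \ref{dict} is the work of Do\v sen and Petri\'c \cite{dp1}, who view the associator as a kind of commutativity and split the pentagon into degenerate hexagons and a naturality square. Bourke and Lack \cite{bl} use an isomorphism $(X\ot A)\ot B\to(X\ot B)\ot A$ to define braidings on skew monoidal categories, where the associator is part of the given data. Descriptions of symmetric monoidal categories by an isomorphism in four variables are given in \cite{dp2,el}. Our proof does not rely on any result of these papers.

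\medskip

Section \ref{defs} recalls the definitions and states the theorem, and Section \ref{lemmas} contains the two lemmas. The theorem is deduced in Sections \ref{tob}--\ref{functors}. Section \ref{concl} records two by-products of the proof.

\subsection*{Conventions}

We abbreviate the object $X\ot Y$ to $XY$. As in \cite{dr}, associators go from $X(YZ)$ to $(XY)Z$, and the constraints of a monoidal functor are isomorphisms $F(XY)\to F(X)F(Y)$ and $F(I)\to I$. Equations are required for all values of their variables.

\section{Unital b-categories and braided monoidal categories}

\subsection{Definitions}\label{defs}

Fix a category $\C$, a functor $\ot:\C\times\C\to\C$, an object $I$ and a natural isomorphism $\rho_X:XI\to X$. Note that the functor $-\ot I$ is faithful, being isomorphic to the identity.

Given a natural isomorphism $\beta_{X,Y,Z}:X(YZ)\to Y(XZ)$, write
$$
S_{X,Y,Z,W}=\beta_{X,W,YZ}\circ(1\ot\beta_{Y,W,Z})\ :\ X(Y(WZ))\to W(X(YZ))\ .
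$$
We call $\beta$ a {\em unital b-structure} if, with $c_{X,Y}:XY\to YX$ defined by the first of the following equations, the other three hold:
\begin{align}
c_{X,Y}\circ(1\ot\rho_Y)&=(1\ot\rho_X)\circ\beta_{X,Y,I}\ ,\tag{b1}\label{b1}\\[.4em]
S_{Y,X,Z,W}\circ\beta_{X,Y,WZ}&=(1\ot\beta_{X,Y,Z})\circ S_{X,Y,Z,W}\ ,\tag{b2}\label{b2}\\[.4em]
(1\ot c_{XY,Z})\circ\beta_{XY,W,Z}\circ c_{WZ,XY}
&=(1\ot\beta_{X,Z,Y})\circ(1\ot(1\ot c_{Y,Z}))\notag\\
&\qquad\circ S_{X,Y,Z,W}\circ(1\ot c_{WZ,Y})\circ\beta_{WZ,X,Y}\ ,\tag{b3}\label{b3}\\[.4em]
\beta_{X,I,Y}\circ(1\ot c_{Y,I})&=c_{XY,I}\circ\rho_{XY}^{-1}\circ(1\ot\rho_Y)\ .\tag{b4}\label{b4}
\end{align}
These are the equations and diagrams (7), (2), (8) and (9) of \cite{dr}. The variables called $X,Y,Z,W$ there have been renamed $X,Y,W,Z$ in the braid relation \eqref{b2}, and $W,Z,X,Y$ in the unit axiom \eqref{b3}. The structure is {\em symmetric} if $\beta_{Y,X,Z}\circ\beta_{X,Y,Z}=1$.

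\medskip

Similarly, given a natural isomorphism $\alpha_{X,Y,Z}:X(YZ)\to(XY)Z$, write
$$
T_{X,Y,Z,W}=\alpha_{X,YZ,W}\circ(1\ot\alpha_{Y,Z,W})\ :\ X(Y(ZW))\to(X(YZ))W\ .
$$
A {\em braided monoidal structure} consists of natural isomorphisms $\alpha$, $c_{X,Y}:XY\to YX$ and $\lambda_X:IX\to X$ satisfying the pentagon, the triangle and the two hexagons:
\begin{align*}
\alpha_{XY,Z,W}\circ\alpha_{X,Y,ZW}&=(\alpha_{X,Y,Z}\ot1)\circ T_{X,Y,Z,W}\ ,\\
(\rho_X\ot1)\circ\alpha_{X,I,Y}&=1\ot\lambda_Y\ ,\\
\alpha_{Z,X,Y}\circ c_{XY,Z}\circ\alpha_{X,Y,Z}&=(c_{X,Z}\ot1)\circ\alpha_{X,Z,Y}\circ(1\ot c_{Y,Z})\ ,\\
\alpha^{-1}_{X,Y,Z}\circ c_{Z,XY}\circ\alpha^{-1}_{Z,X,Y}&=(1\ot c_{Z,Y})\circ\alpha^{-1}_{X,Z,Y}\circ(c_{Z,X}\ot1)\ .
\end{align*}
It is {\em symmetric} if $c_{Y,X}\circ c_{X,Y}=1$.

\medskip

Let $\D$ be a second category with data $\ot,I,\rho$. Consider a functor $F:\C\to\D$ with a natural isomorphism $F_{X,Y}:F(XY)\to F(X)F(Y)$ and an isomorphism $\phi:F(I)\to I$. If $\C$ and $\D$ carry unital b-structures, $F$ is a {\em unital b-functor} when
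\begin{align*}
(1\ot F_{X,Z})\circ F_{Y,XZ}\circ F(\beta_{X,Y,Z})&=\beta_{FX,FY,FZ}\circ(1\ot F_{Y,Z})\circ F_{X,YZ}\ ,\\
F(\rho_X)&=\rho_{FX}\circ(1\ot\phi)\circ F_{X,I}\ .
\end{align*}
If they carry braided monoidal structures, $F$ is a {\em braided monoidal functor} when it satisfies the same equation for $\rho$ together with
\begin{align*}
(F_{X,Y}\ot1)\circ F_{XY,Z}\circ F(\alpha_{X,Y,Z})&=\alpha_{FX,FY,FZ}\circ(1\ot F_{Y,Z})\circ F_{X,YZ}\ ,\\
F_{Y,X}\circ F(c_{X,Y})&=c_{FX,FY}\circ F_{X,Y}\ ,\\
F(\lambda_X)&=\lambda_{FX}\circ(\phi\ot1)\circ F_{I,X}\ .
\end{align*}

\begin{thm}[Davydov--Runkel]\label{main}
(i) Sending $(\alpha,c,\lambda)$ to the isomorphism $\beta$ determined by
\begin{equation}\label{beta}
\alpha_{Y,X,Z}\circ\beta_{X,Y,Z}=(c_{X,Y}\ot1)\circ\alpha_{X,Y,Z}
\end{equation}
is a bijection from braided monoidal structures to unital b-structures on $(\C,\ot,I,\rho)$.

\smallskip\noindent
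(ii) The bijection matches symmetric monoidal structures with symmetric unital b-structures.

\smallskip\noindent
(iii) For corresponding structures on $\C$ and on $\D$, a triple $(F,F_{-,-},\phi)$ is a unital b-functor if and only if it is a braided monoidal functor.
\end{thm}

\subsection{A change of variables}\label{lemmas}

Let $\beta_{X,Y,Z}:X(YZ)\to Y(XZ)$ and $c_{X,Y}:XY\to YX$ be arbitrary natural isomorphisms. Define natural isomorphisms $\alpha,\ba:X(YZ)\to(XY)Z$ by
\begin{align}
c_{XY,Z}\circ\alpha_{X,Y,Z}&=\beta_{X,Z,Y}\circ(1\ot c_{Y,Z})\ ,\tag{h1}\label{h1}\\
c_{Z,XY}&=\ba_{X,Y,Z}\circ(1\ot c_{Z,Y})\circ\beta_{Z,X,Y}\ .\tag{h2}\label{h2}
\end{align}
These are two ways of lifting the chain \eqref{alg}. Observe that if $\ba=\alpha$ and $\beta$ is given by \eqref{beta}, then \eqref{h1} and \eqref{h2} are exactly the two hexagon axioms. Below, $T$ is always formed from $\alpha$.

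\begin{lem}\label{dict}
For $i=1,\dots,4$, the equation {\rm(b$i$)} is equivalent to the equation {\rm(m$i$)}:
\begin{align}
(\rho_X\ot1)\circ\alpha_{X,I,Y}&=1\ot(\rho_Y\circ c_{I,Y})\ ,\tag{m1}\label{m1}\\
T_{Y,X,Z,W}\circ\beta_{X,Y,ZW}&=(\beta_{X,Y,Z}\ot1)\circ T_{X,Y,Z,W}\ ,\tag{m2}\label{m2}\\
\alpha_{XY,Z,W}\circ\ba_{X,Y,ZW}&=(\alpha_{X,Y,Z}\ot1)\circ T_{X,Y,Z,W}\ ,\tag{m3}\label{m3}\\
\rho_{XY}\circ\alpha_{X,Y,I}&=1\ot\rho_Y\ .\tag{m4}\label{m4}
\end{align}
\end{lem}

\begin{proof}
Put $k=1\ot(1\ot c_{Z,W})$. Both squares in the diagram
$$
\xymatrix@C=5pc{
X(Y(ZW))\ar[r]^{1\ot\alpha_{Y,Z,W}}\ar[d]_{k} & X((YZ)W)\ar[r]^{\alpha_{X,YZ,W}}\ar[d]^{1\ot c_{YZ,W}} & (X(YZ))W\ar[d]^{c_{X(YZ),W}}\\
X(Y(WZ))\ar[r]_{1\ot\beta_{Y,W,Z}} & X(W(YZ))\ar[r]_{\beta_{X,W,YZ}} & W(X(YZ))
}
$$
commute by \eqref{h1}, and its rows are $T$ and $S$. By naturality of $c$ it follows that
\begin{equation}\label{key}
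(1\ot f)\circ S_{X,Y,Z,W}\circ k=c_{V,W}\circ(f\ot1)\circ T_{X,Y,Z,W}
\qquad\text{for every } f:X(YZ)\to V\ .
\end{equation}
Each case now amounts to composing with isomorphisms and cancelling them.

\smallskip\noindent
$i=1$: Precompose \eqref{b1} with $1\ot c_{I,Y}$. By \eqref{h1} and naturality of $c$, the right side becomes
$$
(1\ot\rho_X)\circ c_{XI,Y}\circ\alpha_{X,I,Y}=c_{X,Y}\circ(\rho_X\ot1)\circ\alpha_{X,I,Y}\ .
$$
Cancelling $c_{X,Y}$ leaves \eqref{m1}.

\smallskip\noindent
$i=2$: Precompose \eqref{b2} with $k$. On the left, $\beta_{X,Y,WZ}\circ k=k\circ\beta_{X,Y,ZW}$ by naturality. Applying \eqref{key} on both sides and cancelling $c_{Y(XZ),W}$ leaves \eqref{m2}.

\smallskip\noindent
$i=3$: On the right of \eqref{b3}, the two factors written before $S$ compose to $1\ot(c_{XY,Z}\circ\alpha_{X,Y,Z})$ by \eqref{h1}. The two written after $S$ compose to $\ba_{X,Y,WZ}^{-1}\circ c_{WZ,XY}$ by \eqref{h2}. The factors $c$ at either end cancel against those on the left, so \eqref{b3} says
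$$
\beta_{XY,W,Z}\circ\ba_{X,Y,WZ}=(1\ot\alpha_{X,Y,Z})\circ S_{X,Y,Z,W}\ .
$$
Precompose with $k$. By naturality of $\ba$ and \eqref{h1}, the left side becomes
$$
\beta_{XY,W,Z}\circ(1\ot c_{Z,W})\circ\ba_{X,Y,ZW}=c_{(XY)Z,W}\circ\alpha_{XY,Z,W}\circ\ba_{X,Y,ZW}\ .
$$
Applying \eqref{key} on the right and cancelling $c_{(XY)Z,W}$ leaves \eqref{m3}.

\smallskip\noindent
$i=4$: By \eqref{h1}, the left side of \eqref{b4} is $c_{XY,I}\circ\alpha_{X,Y,I}$. Cancelling $c_{XY,I}$ leaves \eqref{m4}.
\end{proof}

\begin{lem}\label{unit}
Suppose that $\alpha$ satisfies the triangle axiom for some natural isomorphism $\lambda$, and put $\ell=1\ot(1\ot\lambda_W)$. Then
\begin{equation}\label{TI}
\alpha_{X,Y,W}\circ\ell=((1\ot\rho_Y)\ot1)\circ T_{X,Y,I,W}\ .
\end{equation}
If moreover \eqref{m3} holds, then $\ba=\alpha$ if and only if \eqref{m4} holds.
\end{lem}

\begin{proof}
By naturality of $\alpha$, the right side of \eqref{TI} is $\alpha_{X,Y,W}\circ\big(1\ot((\rho_Y\ot1)\circ\alpha_{Y,I,W})\big)$, and the triangle gives \eqref{TI}.

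Now set $Z=I$ in \eqref{m3} and postcompose with $\rho_{XY}\ot1$. The triangle turns the left side into $(1\ot\lambda_W)\circ\ba_{X,Y,IW}$, so by naturality of $\ba$,
$$
\ba_{X,Y,W}\circ\ell=((\rho_{XY}\circ\alpha_{X,Y,I})\ot1)\circ T_{X,Y,I,W}\ .
$$
Compare this with \eqref{TI}. Since $\ell$ and $T$ are invertible, $\ba=\alpha$ if and only if the two sides of \eqref{m4} agree after applying $-\ot W$, for every $W$. As $-\ot I$ is faithful, this is equivalent to \eqref{m4}.
\end{proof}

\subsection{From braided monoidal structures to b-structures}\label{tob}

Let $(\alpha,c,\lambda)$ be a braided monoidal structure and define $\beta$ by \eqref{beta}. The hexagons say that the two isomorphisms attached to $(\beta,c)$ by \eqref{h1} and \eqref{h2} both equal the given $\alpha$. Hence \eqref{m3} is the pentagon, and Lemma \ref{unit} gives \eqref{m4}. From \eqref{m4}, \eqref{beta} and naturality of $\rho$ we get \eqref{b1}:
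$$
(1\ot\rho_X)\circ\beta_{X,Y,I}=\rho_{YX}\circ(c_{X,Y}\ot1)\circ\alpha_{X,Y,I}=c_{X,Y}\circ(1\ot\rho_Y)\ .
$$
Finally, \eqref{m2} holds because
\begin{align*}
&(\alpha_{Y,X,Z}\ot1)\circ T_{Y,X,Z,W}\circ\beta_{X,Y,ZW}\\
&\qquad=\alpha_{YX,Z,W}\circ(c_{X,Y}\ot1)\circ\alpha_{X,Y,ZW}&&\text{by the pentagon and \eqref{beta},}\\
&\qquad=((c_{X,Y}\ot1)\ot1)\circ\alpha_{XY,Z,W}\circ\alpha_{X,Y,ZW}&&\text{by naturality of $\alpha$,}\\
&\qquad=(\alpha_{Y,X,Z}\ot1)\circ(\beta_{X,Y,Z}\ot1)\circ T_{X,Y,Z,W}&&\text{by the pentagon and \eqref{beta}.}
\end{align*}
By Lemma \ref{dict}, $\beta$ is a unital b-structure.

The original structure can be recovered from $\beta$. Indeed, $c$ is determined by \eqref{b1} and then $\alpha$ by \eqref{h1}. The triangle determines $1_I\ot\lambda_Y$, and hence $\lambda_Y$, because $I\ot-$ is isomorphic to the identity functor. So the map in Theorem \ref{main}\,(i) is well defined and injective.

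\subsection{From b-structures to braided monoidal structures}\label{fromb}

Let $\beta$ be a unital b-structure. Define $c,\alpha,\ba$ by \eqref{b1}, \eqref{h1}, \eqref{h2}, and put $\lambda_Y=\rho_Y\circ c_{I,Y}$. By Lemma \ref{dict}, the equations \eqref{m1}--\eqref{m4} hold. The first of them is the triangle. Lemma \ref{unit} then gives $\ba=\alpha$, so \eqref{m3} is the pentagon.

Set $Z=I$ in \eqref{m2} and postcompose with $(1\ot\rho_X)\ot1$. Using \eqref{TI} on the left, and \eqref{b1} followed by \eqref{TI} on the right, we obtain
$$
\alpha_{Y,X,W}\circ\ell\circ\beta_{X,Y,IW}=(c_{X,Y}\ot1)\circ\alpha_{X,Y,W}\circ\ell\ .
$$
Since $\ell\circ\beta_{X,Y,IW}=\beta_{X,Y,W}\circ\ell$ by naturality, this is \eqref{beta}. Therefore \eqref{h1} and \eqref{h2} are the hexagons, and $(\alpha,c,\lambda)$ is a braided monoidal structure which is sent to $\beta$. This proves part (i).

For part (ii), note that by \eqref{beta}
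$$
\beta_{Y,X,Z}\circ\beta_{X,Y,Z}=\alpha_{X,Y,Z}^{-1}\circ((c_{Y,X}\circ c_{X,Y})\ot1)\circ\alpha_{X,Y,Z}\ .
$$
As $-\ot I$ is faithful, this is the identity for all $Z$ if and only if $c_{Y,X}\circ c_{X,Y}=1$.

\subsection{Functors}\label{functors}

Part (iii) is a case of the familiar principle that a functor which preserves some constraints also preserves those built from them. We spell it out.

A {\em word} is a bracketed product of variables and copies of $I$. For a word $w$, define $\Phi_w:F(w(X_1,\dots,X_n))\to w(FX_1,\dots,FX_n)$ recursively: it is the identity if $w$ is a variable, $\Phi_I=\phi$, and $\Phi_{uv}=(\Phi_u\ot\Phi_v)\circ F_{u,v}$. Let $\theta:v\to w$ be a natural isomorphism between words, given both in $\C$ and in $\D$. Say that $F$ {\em preserves} $\theta$ if
$$
\Phi_w\circ F(\theta)=\theta\circ\Phi_v\ .
$$
By the definitions in Section \ref{defs}, $F$ is a unital b-functor if and only if it preserves $\beta$ and $\rho$. It is a braided monoidal functor if and only if it preserves $\alpha,c,\lambda$ and $\rho$.

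The isomorphisms preserved by $F$ are closed under the following operations:
\begin{itemize}
\item composition and inversion, directly from the definition;
\item tensoring with an identity on either side, by naturality of $F_{-,-}$;
\item substituting words $u_1,\dots,u_n$ for the variables, by naturality of $\theta$ in $\D$ and the formula $\Phi_{w(u_1,\dots,u_n)}=w(\Phi_{u_1},\dots,\Phi_{u_n})\circ\Phi_w$, which follows by induction on $w$.
\end{itemize}
Using only these operations, \eqref{b1}, \eqref{h1} and $\lambda_Y=\rho_Y\circ c_{I,Y}$ build $c$, $\alpha$ and $\lambda$ from $\beta$ and $\rho$, while \eqref{beta} builds $\beta$ from $\alpha$ and $c$. The two conditions on $F$ are therefore equivalent. This proves part (iii), and with it Theorem \ref{main}. \qed

\section{Concluding remarks}\label{concl}

The proof also shows how little of the braid relation is needed.
\begin{itemize}
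\item
The first paragraph of Section \ref{fromb} does not use \eqref{m2}. So the unit axioms \eqref{b3} and \eqref{b4} alone make $(\C,\ot,I,\alpha,\lambda,\rho)$ a monoidal category. In \cite{dr}, the braid relation enters the proof of the pentagon.
\item
The rest of Section \ref{fromb} uses \eqref{m2} only for $Z=I$, and the equivalence of \eqref{b2} with \eqref{m2} holds for each choice of objects separately. In the presence of \eqref{b3} and \eqref{b4}, it is therefore enough to impose \eqref{b2} for $Z=I$. The general case then follows from Section \ref{tob}.
\end{itemize}

\end{document}
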